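\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand\les{\lesssim}
\newcommand\ges{\gtrsim}
\newcommand\R{\mathbb{R}}
\newcommand\Hy{\mathbb{H}}
\newcommand\Sp{\mathbb{S}}
\newcommand\calS{\mathcal{S}}
\newcommand\g{\mathfrak{g}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Large Schr\"odinger maps into the hyperbolic plane]{Scattering and long-lived bound states for large Schr\"odinger maps into the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The threshold conjecture predicts that every finite energy Schr\"odinger map from the plane into the hyperbolic plane is global and scatters. In the absence of symmetry, the known results are perturbative or assume the finiteness of a scattering norm. We prove a bilinear virial estimate for all smooth solutions of finite mass and energy at most $6\pi$, with no symmetry assumption. We deduce that such a solution scatters as soon as it stays bounded in $H^s$ for one $s>1$. Both statements are false for the sphere, already below energy $4\pi$. In the opposite direction, we show that at large energy $E$ there are bound states which, unless they blow up, survive for a time $E^{-1}e^{E/8\pi}$. Hence the conjecture cannot hold with a bound that is polynomial in the energy.
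\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the long time behavior of large solutions to the energy-critical Schr\"odinger map equation
\begin{equation}\label{SM}
\partial_t u=J\tau(u),\qquad u:I\times\R^2\to\Hy^2 .
\end{equation}
Here $\Hy^2$ is the hyperbolic plane of curvature $-1$, $J$ is its complex structure and $\tau(u)$ is the tension field.

Let us write the equation in coordinates. Fix $o\in\Hy^2$, let $(\varrho,\theta)$ be geodesic polar coordinates about $o$, and set
\[
z=\sinh\varrho\,e^{i\theta},\qquad n=\cosh\varrho-1=\sqrt{1+|z|^2}-1 .
\]
Then \eqref{SM} is the derivative nonlinear Schr\"odinger equation
\begin{equation}\label{Z}
(i\partial_t+\Delta)z=\dv F,\qquad F=z\nabla n-n\nabla z .
\end{equation}
By a \emph{smooth solution} we mean one with $z\in C(I;H^k(\R^2))$ for every $k$. For the local theory see \cite{Mc}. Smooth solutions conserve the energy and the mass,
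\[
E=\frac12\int|\nabla u|^2dx,\qquad N=\int n\,dx .
\]
The energy is invariant under the scaling $u(t,x)\mapsto u(\lambda^2t,\lambda x)$.

The small data theory of Schr\"odinger maps is well developed. Global well-posedness for the sphere in the critical Sobolev space is due to Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT1}, and Li \cite{Li} treated compact K\"ahler targets. Our starting point is the recent work of Bejenaru \cite{Be}. He builds a resolution space in which the bilinear $L^2_{t,x}$ estimate for free waves continues to hold, and uses it to solve the problem for small data in the critical Besov space. In all these works the nonlinear solution inherits its dispersion from the free flow, and the sign of the curvature plays no role.

For large data that sign should decide the outcome. The threshold conjecture (see Tataru's lectures in \cite{KTV}) predicts global regularity and scattering at every energy for $\Hy^2$, and below the energy $4\pi$ of the first harmonic map for $\Sp^2$. It has been verified for equivariant maps in \cite{BIKT2,BIKT3}. Without symmetry, Smith \cite{Sm}, Dodson and Smith \cite{DS}, and Chung and Han \cite{CH1} obtained continuation criteria in terms of space-time norms of $L^4$ type for $\nabla u$. These criteria do not say whether a smooth solution can keep a lump of energy together forever.

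For the sphere it can. Wei \cite{Wei} recently constructed smooth solitary waves which travel and precess, with energy close to $\|Q\|_{L^2}^2<4\pi$, where $Q$ is the ground state of the cubic equation; see also \cite{CH2}. They have arbitrarily small amplitude, and they are missed by the equivariant theory because they move. It is therefore natural to ask whether $\Hy^2$ also has moving bound states, such as solitons, breathers or more irregular ones. Excluding them requires a dispersive estimate which holds for large solutions and which sees the curvature.

Our first result is an estimate of this kind. We work under one of two hypotheses:
\begin{itemize}
\item[(H1)] $E\le 6\pi$;
\item[(H2)] the energy is arbitrary, and $n\le 8$ everywhere. That is, $u$ takes values in the closed ball about $o$ of radius $\operatorname{arccosh}9\approx2.89$.
\end{itemize}

\begin{theorem}\label{Tbil}
Let $u$ be a nonconstant smooth solution on $[0,T]$ which satisfies (H1) or (H2). Then
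\begin{equation}\label{Mor}
\frac1T\int_0^T\!\!\int_{\R^2}n^2\,dx\,dt\le \frac{C\,N}{\log(2+T/N)} .
\end{equation}
Under (H1) the constant $C$ is absolute. Under (H2) it depends only on a bound for $E$.
\end{theorem}

No norm other than the two conserved quantities enters \eqref{Mor}. The estimate rules out every traveling or breathing lump. The next theorem upgrades it to scattering.

\begin{theorem}\label{Tsc}
Let $s>1$ and $K>0$. Let $u$ be a smooth solution on an interval $I$ which satisfies (H1) or (H2), and assume that $\sup_{t\in I}\|z(t)\|_{H^s}\le K$. Then
\[
\|z\|_{L^4(I\times\R^2)}\le C(s,K).
\]
If $I=[0,\infty)$, there is $z_+\in H^1$ such that
\[
\lim_{t\to\infty}\|z(t)-e^{it\Delta}z_+\|_{H^1}=0,\qquad \lim_{t\to\infty}\|z(t)\|_{L^\infty}=0 .
\]
\end{theorem}

Thus a global smooth solution with $E\le6\pi$ either scatters, or is unbounded in every $H^s$ with $s>1$. The solitary waves of \cite{Wei} show that the analogues of both theorems fail for the sphere, under either hypothesis.

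One might hope that a better estimate of the same kind holds at all energies with polynomial constants, as the interaction Morawetz estimate does for the defocusing cubic equation. Our third theorem shows that large solutions behave quite differently.

\begin{theorem}\label{Tlong}
There is $C>0$ with the following property. For every sufficiently large $E$ there is a smooth map $u_0$, equal to $o$ outside a compact set, with energy $E$ and $\|\tau(u_0)\|_{L^2}\le C$, whose evolution $u$ behaves as follows. Let $\Lambda=\exp(C\sqrt{E\log E})$. At every time $0\le t\le E^{-1}e^{E/8\pi}$ in the lifespan of $u$, all but a fraction $C/E$ of the mass lies in a set of area at most $\Lambda$, and
\[
\int|\nabla u(t)|^4dx\ge\Lambda^{-1}.
\]
In particular, either $u$ blows up in finite time, or
\[
\|\nabla u\|_{L^4_{t,x}}^4\ge\exp\big((1-o(1))E/8\pi\big)\qquad\text{as }E\to\infty .
\]
\end{theorem}

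So if the threshold conjecture holds for $\Hy^2$, the scattering norm grows at least exponentially with the energy. These bound states are not accompanied by exact solitary waves, at any energy.

\begin{proposition}\label{Ptw}
A smooth solution of the form $z(t,x)=e^{i\mu t}z_0(x-ct)$, with $\mu\in\R$ and $c\in\R^2$, is constant.
\end{proposition}

We should be clear about what is not proved. The threshold conjecture for $\Hy^2$ remains open. We do not exclude the transfer of energy to arbitrarily high frequencies, in finite or in infinite time. Theorem \ref{Tsc} says that for $E\le6\pi$ this is the only way in which a smooth solution can fail to scatter. The number $6\pi$ comes from a variational inequality that we have not optimized.

\subsection{A summary of the key ideas}
The bilinear $L^2_{t,x}$ estimate for free waves has a proof in physical space, due to Planchon and Vega \cite{PV}. It belongs to the circle of interaction Morawetz estimates introduced in \cite{CKSTT}. One pairs the mass density at one point with the momentum density at another. Positivity then comes from Galilean invariance, that is, from the fact that the momentum density is the flux of the mass.

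Schr\"odinger maps have no Galilean invariance. They do have local conservation laws for mass and momentum \cite{PT,GS}, and virial identities of this type were used for equivariant maps in \cite{BIKT2,BIKT3}. However, the mass flux is $(n+2)$ times the momentum density, and the factor is not constant. This produces a term of the wrong sign. Our main observation is that the term is at most the \emph{angular} part of the energy times $\frac1{16}\int n^2$, and that it is absorbed by the \emph{radial} part of the pressure. The absorption rests on a scale invariant inequality of Gagliardo--Nirenberg--Onofri type, Proposition \ref{Pvar}. The angular energy and the radial energy share one budget, and this is what lets us go beyond $4\pi$. We localize the identity and average over scales as Dodson \cite{Do1} and Dodson and Murphy \cite{DM} do for the focusing NLS.

To pass to scattering we use the divergence form of \eqref{Z}. With any regularity above the energy, it lets us treat the equation as a semilinear one in $L^2$, without a gauge. A solution can concentrate in two ways: at a bounded scale, or as a wide wave packet. In the second case the limiting equation is the defocusing cubic NLS, and Dodson's theorem \cite{Do2} applies. In the first case we extract a minimal solution, in the spirit of Kenig and Merle \cite{KM}, and contradict Theorem \ref{Tbil}. We count concentrations by Bessel's inequality, an idea which also underlies Tao's compact attractor \cite{Tao}. This makes a stability theory unnecessary.

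Theorem \ref{Tlong} comes from an explicit solution of logarithmically divergent energy. In the upper half-plane model it is $u=-8t+i(1+|x|^2)^2$. A truncation of this profile nearly saturates Moser's inequality \cite{Mo}, and it is trapped until its outer edge has had time to spread.

\subsection{Notation}
We write $A\les B$ if $A\le CB$, and $A\approx B$ if $A\les B\les A$. Integrals without a domain are over $\R^2$, and repeated indices are summed. $P_k$ and $P_{\le k}$ are the Littlewood--Paley projections. A pair $(a,b)$ is admissible if $\frac1a+\frac1b=\frac12$ and $a>2$. We denote by $f^*$ the radially decreasing rearrangement of $f\ge0$. It has the same distribution as $f$, and $\|\nabla f^*\|_{L^p}\le\|\nabla f\|_{L^p}$. We split the energy as $E=E_\varrho+E_\theta$, where
\[
E_\varrho=\frac12\int|\nabla\varrho|^2,\qquad E_\theta=\frac12\int n(n+2)|\nabla\theta|^2 .
\]
Expressions in polar coordinates are understood to vanish on $\{z=0\}$, where $\nabla u=0$ almost everywhere.

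\section{The conservation laws and a variational inequality}

In this section we collect the two ingredients of Theorem \ref{Tbil}.

\subsection{Mass and momentum}
Define the mass flux and the momentum density by
\[
j=\Im(\bar z\nabla z)=n(n+2)\nabla\theta,\qquad p=\frac{j}{n+2}=n\nabla\theta .
\]
We also set
\[
T_{kl}=\la\partial_ku,\partial_lu\ra-\frac12\delta_{kl}|\nabla u|^2,\qquad \Phi=\log\Big(1+\frac n2\Big),
\]
and define the pressure
\[
\Pi=\frac{|\nabla u|^2}{n+2}+|p|^2=\frac{|\nabla\varrho|^2}{n+2}+n(n+1)|\nabla\theta|^2 .
\]
All of these are smooth functions of $(z,\nabla z)$. The tensor $T$ is trace free, and $0\le\Pi\le|\nabla u|^2$.

\begin{lemma}
A smooth solution satisfies
\begin{gather}
\partial_tn+\dv j=0,\label{mass}\\
\partial_tp_k+\partial_lT_{kl}+\partial_k(\Pi-\Delta\Phi)=0.\label{mom}
\end{gather}
\end{lemma}

\begin{proof}
Both identities are trivial in the interior of $\{z=0\}$, so by continuity it suffices to check them where $z\ne0$. In the orthonormal polar frame, the components of $\tau(u)$ are
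\[
\tau^1=\Delta\varrho-\sinh\varrho\cosh\varrho\,|\nabla\theta|^2,\qquad \tau^2=\frac{\dv j}{\sinh\varrho}.
\]
The equation says that $\varrho_t=-\tau^2$ and $\sinh\varrho\,\theta_t=\tau^1$. The first relation is \eqref{mass}. Next,
\[
\partial_tp_k-\partial_k(n\theta_t)=\sinh\varrho\,(\varrho_t\partial_k\theta-\theta_t\partial_k\varrho)=-\la\tau(u),\partial_ku\ra=-\partial_lT_{kl}.
\]
Finally $n/\sinh\varrho=\tanh(\varrho/2)=d\Phi/d\varrho$, and the derivative of this function is $1/(n+2)$. Hence
\begin{equation}\label{ntheta}
n\theta_t=\tanh(\varrho/2)\Delta\varrho-n(n+1)|\nabla\theta|^2=\Delta\Phi-\Pi,
\end{equation}
and \eqref{mom} follows.
\end{proof}

\subsection{The variational inequality}

\begin{proposition}\label{Pvar}
Let $\varrho\ge0$ be a nonzero bounded function in $H^1(\R^2)$, and let $n=\cosh\varrho-1$. Then
\begin{equation}\label{var}
\frac12\int|\nabla\varrho|^2+16\,\frac{\int n}{\int n^2}\int\frac{|\nabla\varrho|^2}{n+2}\ \ge\ 6.3\,\pi .
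\end{equation}
\end{proposition}

We use the following inequality of Carleson and Chang \cite[Lemma 1]{CC}, which is a form of Onofri's inequality on the disc. If $\phi(0)=0$ and $\phi'\in L^2(0,\infty)$, then
\begin{equation}\label{CC}
\int_0^\infty e^{2\phi(\sigma)-\sigma}d\sigma\le\exp\Big(1+\int_0^\infty\phi'(\sigma)^2d\sigma\Big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{Pvar}]
\textbf{Step 1: Removing the amplitude.} Let $\nu=\int n^2/(2\int n)$ and $y=n/\nu$. Then
\begin{equation}\label{constr}
\int g(y)\,dx=0,\qquad g(y)=2y-y^2 .
\end{equation}
Put $w=1/(n+2)\in(0,\frac12]$. Since $|\nabla\varrho|^2=|\nabla n|^2/(n(n+2))$, the left side of \eqref{var} equals
\[
\frac12\int\Big(1+\frac{16w}{\nu}\Big)|\nabla\varrho|^2=\frac12\int\big(1-2w+16yw^2\big)\frac{|\nabla y|^2}{y^2}.
\]
Minimizing over $w\in[0,\frac12]$, we find that the bracket is at least
\[
m(y)=\begin{cases}4y,& y\le\frac18,\\[2pt] 1-\frac1{16y},& y\ge\frac18.\end{cases}
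\]
Let $h(y)=\int_0^y\sqrt{m(y')}\,dy'/y'$. It suffices to show that \eqref{constr} implies $\frac12\int|\nabla h(y)|^2\ge6.3\pi$.

We may replace $y$ by $y^*$. By \eqref{constr}, $y$ takes values larger than $1$. So after a dilation we may assume that $y=1$ on the unit circle. Regard $y$ as a nondecreasing function of $\sigma=-\log|x|^2$. Then
\[
\frac12\int|\nabla h(y)|^2=2\pi(B_-+B_+),\qquad B_\pm=\int_{\pm\sigma>0}|\partial_\sigma h(y)|^2d\sigma .
\]
Since $g(y)=1-(y-1)^2$, the constraint \eqref{constr} becomes
\begin{equation}\label{Ldef}
\int_0^\infty(y-1)^2e^{-\sigma}d\sigma=1+\int_{-\infty}^0g(y)e^{-\sigma}d\sigma=:\mathcal L .
\end{equation}

\textbf{Step 2: An upper bound for $\mathcal L$.} For $y\ge1$ we have $h(y)-h(1)\ge\sqrt{15/16}\,\log y$. The function $(y-1)y^{-5/4}$ is largest at $y=5$, where it is less than $0.535$. Hence
\[
(y-1)^2\le0.535^2\,e^{2\phi},\qquad \phi=\sqrt{5/3}\,\big(h(y)-h(1)\big).
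\]
We apply \eqref{CC} to the first integral in \eqref{Ldef} and obtain
\begin{equation}\label{up}
\log\mathcal L\le\tfrac53B_++1+2\log0.535\le\tfrac53B_+-0.25 .
\end{equation}

\textbf{Step 3: A lower bound for $\mathcal L$.} For $0<r<1$, let $\ell(r)$ be the length of the interval $\{\sigma<0: g(y(\sigma))>r^2\}$. By the layer cake formula, $\mathcal L=\int_0^12re^{\ell(r)}dr$. Jensen's inequality gives
\[
\log\mathcal L\ge\log2-1+\int_0^1\ell(r)\,dr=\log2-1+\int_{-\infty}^0\sqrt{g(y)}\,d\sigma .
\]
By Cauchy--Schwarz, the last integral is at least $D^2/B_-$, where
\[
D=\int_{-\infty}^0g(y)^{1/4}\,\partial_\sigma h(y)\,d\sigma=\int_0^1g(y)^{1/4}\sqrt{m(y)}\,\frac{dy}y .
\]
On $[0,\frac18]$ we have $g\ge\frac{15}8y$, so this range contributes at least $(\frac{15}8)^{1/4}\cdot\frac83\cdot8^{-3/4}>0.65$. On $[\frac18,1]$ the function $g^{1/4}\sqrt m$ is increasing. Its values at $\frac18,\frac14,\frac12$ exceed $0.491$, $0.704$ and $0.870$. So this range contributes at least $2.065\log2>1.43$. Thus $D\ge2.08$, and
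\begin{equation}\label{low}
\log\mathcal L\ge D^2/B_--0.31 .
\end{equation}

\textbf{Step 4: Conclusion.} From \eqref{up} and \eqref{low},
\[
B_-+B_+\ge B_-+\frac35\,\frac{D^2}{B_-}-0.036\ge2\sqrt{3/5}\,D-0.036>3.18 .
\]
Multiplying by $2\pi$ completes the proof.
\end{proof}

\section{The bilinear estimate: Proof of Theorem \ref{Tbil}}\label{Sbil}

We will need the theorem for limits of smooth solutions as well. The proof below uses only the following: $z\in C([0,T];H^1)$ is bounded, \eqref{mass} and \eqref{mom} hold in the sense of distributions, and (H1) or (H2) holds at each time. Under (H2), all constants may depend on a bound for the energy.

By scaling we assume $N=1$. Then
\begin{equation}\label{triv}
\int n^2+\int|p|+\int|j|\les1 .
\end{equation}
Indeed, the first term is bounded by \eqref{var} under (H1), and by $8N$ under (H2). The other two are bounded by Cauchy--Schwarz, since $|p|\le|j|\le\sqrt{n(n+2)}\,|\nabla u|$. In particular \eqref{Mor} is trivial for $T\les1$, and we assume that $T$ is large.

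Let $0<\eta<1$. Choose a smooth radial function $0\le\chi\le1$ which equals $1$ for $|x|\le1$, vanishes for $|x|\ge1+\eta$, and satisfies $|\nabla^k\chi|\les\eta^{-k}$. For $R>0$ and $y\in\R^2$ define
\[
\chi_y(x)=\chi\Big(\frac{x-y}R\Big),\qquad \la f\ra_y=\int\chi_y^2f\,dx,\qquad \Sigma_y=\{x:R\le|x-y|\le(1+\eta)R\}.
\]
The heart of the matter is the following inequality at fixed time.

\begin{lemma}\label{Lcoer}
There are $c,C>0$ such that, if $\eta R\ge C$, then for every $y$
\begin{equation}\label{coer}
2\la n\ra_y\la\Pi\ra_y-\la p\ra_y\cdot\la j\ra_y\ \ge\ c\,\la n^2\ra_y-C\int_{\Sigma_y}\big(n+n^2+|\nabla u|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
We drop the subscript $y$ from the brackets, and we may assume $\la n\ra>0$. Set
\[
\xi=\frac{\la p\ra}{\la n\ra},\qquad A=\Big\la\frac{|\nabla\varrho|^2}{n+2}\Big\ra .
\]
Since $j=2p+n^2\nabla\theta$, the left side of \eqref{coer} equals
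\begin{equation}\label{alg}
2\la n\ra\Big(A+\Big\la n|\nabla\theta-\xi|^2+n^2|\nabla\theta|^2-\tfrac12n^2\,\xi\cdot\nabla\theta\Big\ra\Big).
\end{equation}
We minimize the expression in the inner bracket pointwise over the vector $\nabla\theta$. This gives
\begin{equation}\label{ptw}
n|\nabla\theta-\xi|^2+n^2|\nabla\theta|^2-\tfrac12n^2\,\xi\cdot\nabla\theta\ \ge\ \frac{|\xi|^2}{16}\,\frac{n^2(8-n)}{n+1}\ \ge\ -\frac{|\xi|^2}{16}n^2 .
\end{equation}

Next we localize $\varrho$. Define $\tilde\varrho\ge0$ by $\sinh(\tilde\varrho/2)=\chi_y\sinh(\varrho/2)$, so that
\[
\tilde n:=\cosh\tilde\varrho-1=\chi_y^2n .
\]
Differentiating the definition gives $|\nabla\tilde\varrho|\le|\nabla\varrho|+\sqrt{2n}\,|\nabla\chi_y|$. Off $\Sigma_y$, the function $\tilde\varrho$ equals either $\varrho$ or $0$. If $\eta R$ is large enough, it follows that
\begin{gather}
\frac12\int|\nabla\tilde\varrho|^2\le E_\varrho+\frac\pi{10},\qquad\int\tilde n=\la n\ra\le1,\label{loc1}\\
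\tilde A:=\int\frac{|\nabla\tilde\varrho|^2}{\tilde n+2}\le A+C\int_{\Sigma_y}\big(n+|\nabla u|^2\big),\qquad \int\tilde n^2\ge\la n^2\ra-\int_{\Sigma_y}n^2 .\label{loc2}
\end{gather}

\textbf{Case (H1).} By Cauchy--Schwarz, $\la n\ra|\xi|^2\le\la n|\nabla\theta|^2\ra\le E_\theta$. So by \eqref{ptw}, the quantity \eqref{alg} is at least
\[
2\la n\ra A-\tfrac18E_\theta\la n^2\ra .
\]
Now apply Proposition \ref{Pvar} to $\tilde\varrho$. By \eqref{loc1} and $E_\varrho+E_\theta\le6\pi$,
\[
16\la n\ra\tilde A\ge\Big(6.3\pi-E_\varrho-\frac\pi{10}\Big)\int\tilde n^2\ge\Big(E_\theta+\frac\pi5\Big)\int\tilde n^2 .
\]
Together with \eqref{loc2}, this gives \eqref{coer} with $c=\pi/40$.

\textbf{Case (H2).} The middle expression in \eqref{ptw} is nonnegative, so \eqref{alg} is at least $2\la n\ra A$. Since $\tilde n\le8$, we have $\tilde n\approx\tilde\varrho^2$ and $\tilde A\approx\int|\nabla\tilde\varrho|^2$. Ladyzhenskaya's inequality gives $\int\tilde n^2\les\la n\ra\tilde A$, and \eqref{coer} follows from \eqref{loc2}.
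\end{proof}

\begin{proof}[Proof of Theorem \ref{Tbil}]
Let
\[
\phi=\chi^2*\chi^2,\qquad \psi(x)=\int_0^1\phi(\sigma x)\,d\sigma,\qquad X(x)=\psi(x/R)\,x .
\]
The function $\phi$ is radial and supported in $|x|\le4$. It satisfies $|\phi|+|\nabla\phi|\les1$ uniformly in $\eta$. With $\hat x=x/|x|$, and with $\phi,\psi$ evaluated at $x/R$, we have
\[
\nabla X=\phi\,\mathrm{Id}+(\psi-\phi)(\mathrm{Id}-\hat x\otimes\hat x),
\]
\[
|\psi-\phi|\les\min\Big(\frac{|x|}R,\frac R{|x|}\Big),\qquad |X|\les R,\qquad|\Delta\dv X|\les\frac1{\eta^2R^2}.
\]
Consider the interaction functional
\[
M_R(t)=\iint X(x-x')\cdot p(t,x)\,n(t,x')\,dx\,dx' .
\]
By \eqref{triv}, $|M_R|\les R$. By \eqref{mass} and \eqref{mom},
\begin{align*}
\frac{dM_R}{dt}={}&\iint\partial_lX_k(x-x')\Big[(T_{kl}+\delta_{kl}\Pi)(x)\,n(x')-p_k(x)j_l(x')\Big]dx\,dx'\\
&-\iint(\Delta\dv X)(x-x')\,\Phi(x)\,n(x')\,dx\,dx' .
\end{align*}
The last integral is $O(\eta^{-2}R^{-2})$, because $0\le\Phi\le n$.

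In the contribution of $\phi\,\mathrm{Id}$ the tensor $T$ drops out, as it is trace free. Moreover
\[
\phi\Big(\frac{x-x'}R\Big)=R^{-2}\int\chi_y^2(x)\chi_y^2(x')\,dy .
\]
So this contribution is $R^{-2}$ times the integral in $y$ of the left side of \eqref{coer}. The area of $\Sigma_y$ is $O(\eta R^2)$. By Lemma \ref{Lcoer} and \eqref{triv}, the contribution is at least $c\int n^2-C\eta$.

Altogether, for $\eta R\ge C$,
\begin{equation}\label{dM}
\int n^2\les\frac{dM_R}{dt}+C\Big(\eta+\frac1{\eta^2R^2}+\mathcal E_R(t)\Big),
\end{equation}
where
\[
\mathcal E_R=\iint\min\Big(\frac{|x-x'|}R,\frac R{|x-x'|}\Big)\Big[|\nabla u|^2(x)\,n(x')+|p|(x)\,|j|(x')\Big]dx\,dx' .
\]
By \eqref{triv}, $\int_0^\infty\mathcal E_R(t)\,\frac{dR}R\les1$ for each $t$.

Take $L=\frac12\log T$ and $\eta=1/L$. We average \eqref{dM} over $t\in[0,T]$, and over $R\in[L^2,L^2e^L]$ with respect to $dR/R$. This yields
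\[
\frac1T\int_0^T\!\!\int n^2\les\frac{L^2e^L}T+\frac1L\les\frac1{\log T},
\]
which is \eqref{Mor}.
\end{proof}

\section{Proof of Theorem \ref{Tsc}}

Fix $s>1$, $K$, and one of the hypotheses (H1), (H2). All constants in this section may depend on these choices.

Let $\calS(I)$ be the set of $z\in C(I;H^1)$ such that $\sup_I\|z\|_{H^s}\le K$, the chosen hypothesis holds at each time, and \eqref{Z}, \eqref{mass}, \eqref{mom} hold in the sense of distributions. An element of $\calS(I)$ satisfies $|z|\les1$, and so $n\approx|z|^2$. Its mass $N(z)$ is constant in time, by \eqref{mass}. It obeys \eqref{Mor}, by the remark at the start of Section \ref{Sbil}.

By \eqref{Z}, $\partial_tz$ is bounded in $H^{-1}$. So every sequence in $\calS$ has a subsequence converging in $C_tH^1_x$ on compact subsets of space-time. Our three equations are at most quadratic in $\nabla z$, and hence the limit is again in $\calS$.

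We choose exponents $2<a_1<a<4$ with
\begin{equation}\label{theta}
\vartheta:=\frac{a_1}a<\frac s{1+s}.
\end{equation}
This is possible because $s>1$. Let $(a,b)$ and $(a_1,b_1)$ be admissible, and set
\[
Z(I)=L^a_tL^b_x(I\times\R^2).
\]
Note that $b>4$, and that $\|z\|_{Z(I)}\les|I|^{1/a}$ on $\calS(I)$. A \emph{window} for $z$ is an interval $J$ with $\|z\|_{Z(J)}=1$.

The proof is split into two parts. The first is the linear theory.

\begin{lemma}\label{Llin}
Let $z\in\calS(I)$ with $\|z\|_{Z(I)}\le L$.

i) For every $\epsilon>0$ we can write $z=z'+z''$ with the following properties. We have $\|z''\|_{Z(I)}+\|z''\|_{L^\infty_tL^2_x}\le\epsilon$. Moreover, $I$ is a union of at most $C(\epsilon,L)$ intervals, on each of which $z'$ is a free wave of $L^2$ norm $\les1$.

ii) If $\sup I=\infty$, then $e^{-it\Delta}z(t)$ converges in $H^\sigma$ as $t\to\infty$, for every $\sigma<s$.
\end{lemma}

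The second part is a compactness statement.

\begin{proposition}\label{Pext}
For each $\nu\ge2$, let $z_\nu$ be an element of $\calS$ with consecutive windows $I_{\nu,0},\dots,I_{\nu,\nu}$. After passing to a subsequence, there is $U\in\calS([0,\infty))$ with
\[
\|U\|_{Z([0,\infty))}=\infty,\qquad N(U)\le\lim_{\nu\to\infty}N(z_\nu).
\]
If equality holds in the second relation, then the lengths $|I_{\nu,1}|$ are bounded along this subsequence.
\end{proposition}

Let us first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{Tsc}]
We claim that the $Z$ norms of all elements of $\calS$ are uniformly bounded. Suppose not. By Proposition \ref{Pext}, some element of $\calS([0,\infty))$ has infinite $Z$ norm. Let $N_*$ be the infimum of the masses of such elements. Applying the proposition to a minimizing sequence, we see that the infimum is attained by some $z$.

Divide $[0,\infty)$ into consecutive windows $J_0,J_1,\dots$ for $z$. Their lengths are bounded. Otherwise, choose $m_\nu\ge1$ with $|J_{m_\nu}|\to\infty$, and apply the proposition with $z_\nu=z$ and $I_{\nu,m}=J_{m_\nu-1+m}$. Equality of the masses is forced by the definition of $N_*$, so $|J_{m_\nu}|$ is bounded along a subsequence, which is absurd.

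Since $z$ is bounded, $\|z\|_{L^b_x}\les\|z\|_{L^4_x}^{4/b}$. As $a<b$ and $|J_m|\les1$, H\"older's inequality gives
\[
1=\|z\|_{Z(J_m)}\les\Big(\int_{J_m}\!\int|z|^4\Big)^{1/b}.
\]
Summing over $m$, we get $\int_0^T\!\int n^2\ges T$ for large $T$. This contradicts \eqref{Mor}, and the claim follows.

The $L^4$ bound follows by interpolating between $Z$ and $L^\infty_tL^2_x$. Scattering in $H^\sigma$ for some $\sigma>1$ follows from Lemma \ref{Llin}, and it implies the decay in $L^\infty$.
\end{proof}

The rest of the section is devoted to the two auxiliary results.

\subsection{Proof of Lemma \ref{Llin}}
Define $(q,r)$ by $\frac1q=1-\frac2a$ and $\frac1r=\frac2a-\frac12$. This pair is admissible because $2<a<4$. We have $|F|\les|z|^2|\nabla z|$, and $\nabla z$ is bounded in $L^2_x$. So for every subinterval $J\subset I$,
\begin{equation}\label{Fb}
\|F\|_{L^{q'}_tL^{r'}_x(J)}\les\|z\|_{Z(J)}^2 .
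\end{equation}
For $k\ge0$, the Strichartz estimates give $\|P_kz\|_{L^{a_1}_tL^{b_1}_x}\les2^k(1+L^2)$. We also have $\|P_kz\|_{L^\infty_tL^2_x}\les2^{-sk}$. Interpolating,
\[
\|P_kz\|_{Z(I)}\les(1+L^2)\,2^{k(\vartheta-s(1-\vartheta))}.
\]
The exponent is negative by \eqref{theta}. Hence we can fix $k$ such that $z-P_{\le k}z$ has norm at most $\epsilon/2$ in $Z\cap L^\infty_tL^2_x$.

Now split $I$ into $m$ intervals on which $\|z\|_Z^a\le L^a/m$. By \eqref{Fb} and the Strichartz estimates, on each of them $P_{\le k}z$ differs from a free wave by $O(2^kL^2m^{-2/a})$ in $Z\cap L^\infty_tL^2_x$. On the whole of $I$ the error is $O(2^kL^2m^{-1/a})$. Taking $m$ large proves i).

By \eqref{Fb}, $e^{-it\Delta}P_{\le k}z(t)$ converges in $L^2$ for each $k$. Together with the $H^s$ bound, this proves ii). \qed

\subsection{Frames and concentration}
A \emph{frame} is a quadruple $\g=(t_0,x_0,\xi,\lambda)\in\R\times\R^2\times\R^2\times(0,\infty)$. It acts on functions by
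\[
(\g z)(t,x)=\lambda e^{-i\lambda\xi\cdot x-i\lambda^2|\xi|^2t}\,z\big(t_0+\lambda^2t,\ x_0+\lambda x+2\lambda^2t\xi\big).
\]
This action preserves the admissible norms and maps free waves to free waves. It therefore induces a unitary operator $\mathcal U_\g$ on $L^2$, defined by $\g e^{it\Delta}f=e^{it\Delta}\mathcal U_\g f$. We write $\g J$ for the time interval $J$ in the new coordinates. We let $Q_\g$ be the set in the old coordinates which corresponds to the cylinder $\{|t|\le1,\ |x|\le1\}$.

Given two sequences of frames $\g_\nu$ and $\g'_\nu$, after passing to a subsequence one of two things happens. Either the relative frame stays in a compact set, and we call the sequences \emph{equivalent}. Or $\mathcal U_{\g_\nu}\mathcal U_{\g'_\nu}^{-1}$ tends weakly to zero.

We use the profile decomposition of Bourgain \cite{Bo} and Merle and Vega \cite{MV}. It states that a sequence of free waves which is bounded in $L^2$ is, along a subsequence, a finite sum of fixed free waves placed in suitable frames, plus a remainder which is as small as we wish in $L^4_{t,x}$. By interpolation the remainder is also small in $Z$. Each fixed wave can be approximated in $Z$ by a bounded function of compact support. Arguing by contradiction, we obtain the following uniform statement. For every $\epsilon>0$ there is $C_\epsilon$ such that, whenever $\|f\|_{L^2}\le1$, there are frames $\g_i$ with scales $\lambda_i$ for which
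\begin{equation}\label{prof}
|e^{it\Delta}f|\le h+C_\epsilon\sum_{i\le C_\epsilon}\lambda_i^{-1}\mathbf 1_{Q_{\g_i}},\qquad\|h\|_{Z(\R)}\le\epsilon .
\end{equation}

\begin{lemma}\label{Lconc}
There is $c_0>0$ such that, for every window $J$ of an element $z$ of $\calS$, there is a frame $\g$ with
\begin{equation}\label{conc}
\int_{\g J\cap[-1,1]}\int_{|x|\le1}|\g z|^2\,dx\,dt\ge c_0 .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{Llin} on $J$ with $\epsilon=\frac14$. Then apply \eqref{prof}, with a small enough $\epsilon$, to each of the boundedly many free waves. On $J$ we obtain
\[
|z|\le h+C\sum_{i\le C}\lambda_i^{-1}\mathbf 1_{Q_{\g_i}},\qquad\|h\|_{Z(J)}\le\tfrac12 .
\]
So for some $i$, the function $\min(|z|,C\lambda_i^{-1})\mathbf 1_{Q_{\g_i}}$ has norm $\ges1$ in $Z(J)$. In the frame $\g_i$ it is a bounded function supported in the unit cylinder. Hence its $L^2_{t,x}$ norm there is also $\ges1$.
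\end{proof}

\subsection{The two limiting equations}

\begin{lemma}\label{Llim}
Let $z_\nu\in\calS(I_\nu)$, with $I_\nu$ compact and $\|z_\nu\|_{Z(I_\nu)}\le L$. Let $\g_\nu$ be frames satisfying \eqref{conc} for some windows $J_\nu\subset I_\nu$. After passing to a subsequence, $\g_\nu I_\nu$ converges to an interval $I_\infty$, and $\g_\nu z_\nu\to U$ in $L^2_{loc}(I_\infty\times\R^2)$. One of the following holds.
\begin{itemize}
\item[(A)] The frames are equivalent to translations. When they are replaced by these translations, $U\in\calS(I_\infty)$.
\item[(B)] $\lambda_\nu\to\infty$, and $\|U\|_{Z(I_\infty)}\le C_1$.
\end{itemize}
In both cases, for any $T_\nu\in I_\nu$, every weak limit point in $L^2$ of $\mathcal U_{\g_\nu}e^{-iT_\nu\Delta}z_\nu(T_\nu)$ has norm at least $c_1$. The constants $c_1,C_1>0$ do not depend on $L$.
\end{lemma}

\begin{proof}
Write $v_\nu=\g_\nu z_\nu$. By the local smoothing estimate, a sequence of free waves which is bounded in $L^2$ is precompact in $L^2_{loc}(\R^3)$. By Lemma \ref{Llin}, so is $v_\nu$, extended by zero. Let $U$ be a limit. By \eqref{conc}, $I_\infty$ has positive length and
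\begin{equation}\label{Ulow}
\|U\|_{L^\infty_tL^2_x}^2\ge c_0/2 .
\end{equation}

Set $\nabla_\nu=\lambda_\nu^{-1}\nabla+i\xi_\nu$. Then $G_\nu:=\nabla_\nu v_\nu=\g_\nu\nabla z_\nu$ has norm at most $K$ in $L^\infty_tL^2_x$. Suppose that $\lambda_\nu^{-1}+|\xi_\nu|\to\infty$. Dividing by this quantity, we would get $(\alpha\nabla+i\beta)U=0$ for some $(\alpha,\beta)\in\R\times\R^2$ different from zero. This is impossible for a nonzero $L^2$ function. So we may assume that $\xi_\nu\to\xi$, and that $\lambda_\nu$ tends either to a positive number or to infinity.

The equation for $v_\nu$ is
\[
(i\partial_t+\Delta)v_\nu=\nabla_\nu\cdot\tilde F_\nu,\qquad\tilde F_\nu=\lambda_\nu^2\,\g_\nu F_\nu .
\]
By \eqref{Fb} and scaling, $\|\tilde F_\nu\|_{L^{q'}_tL^{r'}_x}\les L^2$. So for a Schwartz function $f$,
\begin{equation}\label{duh}
\Big|\big\la e^{-it\Delta}v_\nu(t),f\big\ra\Big|_{t_1}^{t_2}\Big|\le C\,\big\||e^{it\Delta}f|+|e^{it\Delta}\nabla f|\big\|_{L^q_tL^r_x([t_1,t_2])},
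\end{equation}
with $C$ independent of $\nu$. The right side tends to zero when $t_2-t_1\to0$. It also tends to zero when $t_1\to+\infty$ or $t_2\to-\infty$. Now $\mathcal U_{\g_\nu}e^{-iT_\nu\Delta}z_\nu(T_\nu)$ is the value of $e^{-it\Delta}v_\nu(t)$ at the time corresponding to $T_\nu$. So by \eqref{duh}, each of its weak limit points is a value of $e^{-it\Delta}U(t)$, or a weak limit of this function as $t\to\pm\infty$.

\textbf{Case (A): $\lambda_\nu$ is bounded.} The frames are equivalent to $(t_{0,\nu},x_{0,\nu},0,1)$, and passing to these frames does not change any $L^2$ norm. We then have $U\in\calS(I_\infty)$. By conservation of mass and \eqref{Ulow}, $\|U(t)\|_{L^2}^2\approx N(U)\ges1$ for all $t$. At an infinite endpoint of $I_\infty$, the function $e^{-it\Delta}U(t)$ converges strongly, by Lemma \ref{Llin} or its time reversed version. This gives the lower bound for the weak limits.

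\textbf{Case (B): $\lambda_\nu\to\infty$.} Since $\nabla n=\Re(\bar z\nabla z)/(1+n)$ and $n=|z|^2/(2+n)$, we have
\[
\tilde F_\nu=\frac{v_\nu\Re(\bar v_\nu G_\nu)}{1+n_\nu}-\frac{|v_\nu|^2G_\nu}{2+n_\nu},\qquad n_\nu=\sqrt{1+\lambda_\nu^{-2}|v_\nu|^2}-1 .
\]
Here $n_\nu\to0$ locally in measure, and $G_\nu\to i\xi U$ weak-$*$ in $L^\infty_tL^2_x$. Also $v_\nu\to U$ locally in $L^2_tL^4_x$, by interpolation with the bound in $Z$. Therefore $\tilde F_\nu\rightharpoonup-\frac i2\xi|U|^2U$, and
\[
(i\partial_t+\Delta)U=\tfrac12|\xi|^2|U|^2U .
\]
Since $U\in Z\cap L^\infty_tL^2_x\subset L^4_{t,x}$, it is a Strichartz solution. In particular its $L^2$ norm is constant.

Dodson \cite{Do2} proved that every such solution of $(i\partial_t+\Delta)V=|V|^2V$ on $\R^2$ satisfies $\|V\|_{L^4_{t,x}}\le C(\|V\|_{L^2})$. We apply this to $V=|\xi|U/\sqrt2$, whose $L^2$ norm is at most $K$. It shows that the potential $\frac12|\xi|^2|U|^2$ is bounded in $L^2_{t,x}$ by a constant depending only on $K$. By the Strichartz estimates, $\|U\|_Z\le C_1$, and $e^{-it\Delta}U(t)$ converges strongly at infinite endpoints. With \eqref{Ulow}, this completes the proof.
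\end{proof}

\subsection{Proof of Proposition \ref{Pext}}
For each window $I_{\nu,m}$ choose a frame $\g_{\nu,m}$ by Lemma \ref{Lconc}. We pass to a diagonal subsequence along which $N(z_\nu)$ converges, and along which any two of the sequences $(\g_{\nu,m})_\nu$ satisfy one of the two alternatives above. We also require that Lemma \ref{Llim} apply to each sequence on each union $I_{\nu,0}\cup\dots\cup I_{\nu,m'}$ containing its window. The indices $m\ge0$ are now divided into equivalence classes.

\textbf{There are finitely many classes.} Take pairwise inequivalent indices $m_1<\dots<m_d$, and times $T_\nu\in I_{\nu,m_d}$. The functions $f_\nu=e^{-iT_\nu\Delta}z_\nu(T_\nu)$ have $L^2$ norm at most $K$. By Lemma \ref{Llim}, along a further subsequence $\mathcal U_{\g_{\nu,m_i}}f_\nu\rightharpoonup f^i$, with $\|f^i\|_{L^2}\ge c_1$. The vectors $\mathcal U_{\g_{\nu,m_i}}^{-1}f^i$ are asymptotically orthogonal. So Bessel's inequality gives
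\begin{equation}\label{bessel}
d\,c_1^2\le\sum_{i=1}^d\|f^i\|_{L^2}^2\le K^2 .
\end{equation}

\textbf{The limit.} It follows that some class is infinite. Fix a sequence of frames in it, and let $U$ be the corresponding limit, defined on the union of the limits of the rescaled windows. For each index $m$ in this class, \eqref{conc} passes to the limit. By H\"older's inequality, and since frames preserve the $Z$ norm, $U$ has $Z$ norm $\ges1$ on the limit of the $m$-th window. These intervals have disjoint interiors, so $\|U\|_Z=\infty$.

This excludes case (B), in which the bound $C_1$ does not depend on the number of windows. So we are in case (A), and $U\in\calS$ is a local limit of translates of $z_\nu$. By Fatou's lemma, $N(U)\le\lim N(z_\nu)$. Since $\|U\|_{Z(J)}\les|J|^{1/a}$, the norm of $U$ can only diverge at $t=+\infty$. After a time translation, $U$ has the stated properties.

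\textbf{The case of equality.} Suppose that $N(U)=\lim N(z_\nu)$. We claim that there is only one class. Otherwise, choose $m_1$ outside the infinite class and $m_2>m_1$ inside it. Choose $T_\nu\in I_{\nu,m_2}$ converging, in the frame of the infinite class, to a time $T$.

The translates of $z_\nu(T_\nu)$ converge locally uniformly to $U(T)$, and no mass is lost in the limit. So they converge strongly in $L^2$. Hence $\mathcal U_{\g_{\nu,m_2}}f_\nu$ is precompact in $L^2$, and therefore $\mathcal U_{\g_{\nu,m_1}}f_\nu\rightharpoonup0$. This contradicts Lemma \ref{Llim}, and proves the claim.

In particular the frames with $m=0$ and $m=2$ are equivalent, and have bounded scales. Their cylinders are thus at a bounded distance from each other. By \eqref{conc}, these cylinders meet the windows $I_{\nu,0}$ and $I_{\nu,2}$ respectively. The window $I_{\nu,1}$ lies between these two, so its length is bounded. \qed

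\section{Bound states at large energy}

In this section we prove Theorem \ref{Tlong} and Proposition \ref{Ptw}. All constants are absolute.

\subsection{Proof of Theorem \ref{Tlong}}
\textbf{Step 1: The data.} Let $0\le\chi\le1$ be smooth, equal to $1$ for $|x|\le\frac14$ and to $0$ for $|x|\ge\frac12$. For large $R$ set
\[
\varrho_0(x)=4\chi(x/R)\log\frac R{\sqrt{1+|x|^2}},\qquad z_0=\sinh\varrho_0 .
\]
The map $u_0$ takes values in a geodesic, so $|\tau(u_0)|=|\Delta\varrho_0|$. Direct computation gives
\begin{equation}\label{data}
E=16\pi\log R+O(1),\qquad N\approx R^4,\qquad\int\Phi(0)\les R^2,\qquad\|\tau(u_0)\|_{L^2}\les1 .
\end{equation}
The energy depends continuously on $R$, so it takes every large value. Put $L=E/16\pi$. Then $R^2\approx e^{2L}=e^{E/8\pi}$.

\textbf{Step 2: The outer edge is frozen.} We have $d\Phi/dn=1/(n+2)$. By \eqref{mass},
\[
\Big|\frac d{dt}\int\Phi\Big|=\Big|\int\frac{\nabla n\cdot j}{(n+2)^2}\Big|\le\int|\nabla\varrho|\,\sinh\varrho\,|\nabla\theta|\le E .
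\]
Fix a time $t\le E^{-1}e^{E/8\pi}$ in the lifespan. Then $\int\Phi(t)\les R^2$. Hence there is $R_1\approx R$ such that
\begin{equation}\label{edge}
|\{\varrho>1\}|\le\pi R_1^2,\qquad\int_{\{\varrho\le1\}}n\les R^2 .
\end{equation}

\textbf{Step 3: The mass cannot spread.} For $0<r\le R_1$ write $\ell=\log(R_1/r)$. By \eqref{edge}, $\varrho^*(R_1)\le1$. By Cauchy--Schwarz and $\|\nabla\varrho^*\|_{L^2}^2\le2E$,
\[
\varrho^*(r)\le1+\sqrt{E\ell/\pi}=1+4\sqrt{L\ell}.
\]
It follows that
\begin{equation}\label{moser}
r^2e^{\varrho^*(r)}\les R^2e^{4\sqrt{L\ell}-2\ell}\approx R^4\exp\big(-2(\sqrt L-\sqrt\ell)^2\big).
\end{equation}

Let $r_1$ be the radius at which $\ell=L-2\sqrt{L\log L}$. Then $r_1\approx\exp(2\sqrt{L\log L})$. For $r_1\le r\le R_1$ we have
\[
(\sqrt L-\sqrt\ell)^2\ge\frac{(L-\ell)^2}{4L}\ge\log L ,
\]
so the right side of \eqref{moser} is $O(R^4L^{-2})$. We integrate with respect to $dr/r$ and use \eqref{edge} for $r>R_1$. This gives
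\begin{equation}\label{outer}
\int_{|x|\ge r_1}(\cosh\varrho^*-1)\,dx\les R^4L^{-1}+R^2\les N/E .
\end{equation}
So all but a fraction $C/E$ of the mass lies in a set of area $\pi r_1^2\le\Lambda$.

\textbf{Step 4: The gradient.} By \eqref{outer} and conservation of mass, $r_1^2e^{\sup\varrho}\ges R^4$. By \eqref{moser}, $r_1^2e^{\varrho^*(r_1)}\les R^4L^{-2}$. Thus for large $L$,
\[
1\le\sup\varrho-\varrho^*(r_1)\le\int_0^{r_1}|\partial_r\varrho^*|\,dr\les r_1^{1/2}\|\nabla\varrho^*\|_{L^4}\le r_1^{1/2}\|\nabla u\|_{L^4}.
\]
Hence $\int|\nabla u(t)|^4\ges r_1^{-2}$, which is the required bound if the constant in $\Lambda$ is large enough. The last assertion of the theorem follows by integrating in time. \qed

\subsection{Proof of Proposition \ref{Ptw}}
For such a solution, $\theta_t=\mu-c\cdot\nabla\theta$. We integrate \eqref{ntheta} in space and complete the square:
\[
0=\int\big(\Pi-c\cdot p+\mu n\big)=\int\frac{|\nabla\varrho|^2}{n+2}+n^2|\nabla\theta|^2+n\Big|\nabla\theta-\frac c2\Big|^2+\Big(\mu-\frac{|c|^2}4\Big)n .
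\]
If $\mu\ge|c|^2/4$, every term is nonnegative, and so $z=0$.

Suppose that $\mu<|c|^2/4$. In the disc coordinate $w=z/(n+2)$, the equation reads
\[
(i\partial_t+\Delta)w=-\frac{2\bar w}{1-|w|^2}\,\partial_kw\,\partial_kw .
\]
Consequently $v=e^{-ic\cdot x/2}w(0,\cdot)\in H^2$ satisfies
\[
\Big(\Delta+\frac{|c|^2}4-\mu\Big)v=Vv,\qquad|V|\le C(u)|\nabla w(0,\cdot)|^2\in L^{3/2}\cap L^\infty .
\]
By the theorem of Koch and Tataru \cite{KT}, the operator $-\Delta+V$ on $\R^2$ has no positive eigenvalue when $V\in L^{3/2}$; the potential may be complex, see \cite{FS}. So $v=0$. \qed

\end{document}
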